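\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LW}{\mathrm{LW}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Win}{\mathrm{Win}}

\title{Constant Liquid Price of Anarchy for Indivisible Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When bidders have budgets, the efficiency of an auction is measured by its \emph{Liquid Welfare}, which caps each bidder's value for her realized bundle at her budget. Azar, Feldman, Gravin and Roytman showed that simultaneous first and second price auctions have a constant \emph{Liquid Price of Anarchy} (LPoA) if the $n$ bidders are additive and every item can be cut into $\Omega(n)$ shares. They also showed that the LPoA of these auctions is $\Omega(n)$ when items are indivisible.

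We give an auction with a constant LPoA for \emph{indivisible} items and arbitrary \emph{subadditive} valuations. The guarantee holds in every Bayesian Nash equilibrium, with private budgets. The auction uses no prior, and each bidder acts once, reading one number per item and submitting one bid per item. Bidders are sent at random to two rooms. Bidding is open within a room, and an item goes to the first bidder who beats the final bid of the other room.

We also prove that no change to the rules of the individual auctions can achieve this. Every anonymous simultaneous item auction in which bidders must be able to cover their bids has LPoA $\Omega(n)$, whatever its messages, allocation rules and payment rules.
\end{abstract}

\section{Introduction}

One of the main findings of the theory of simple auctions is that selling items separately costs little. If valuations are subadditive, every Bayesian Nash equilibrium of simultaneous first price auctions obtains half of the optimal welfare~\cite{FFGL13}. The seller needs no information about the bidders, and a bidder only has to name a price for each item.

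Real bidders also have budgets, and then the social welfare cannot be approximated in any useful sense. Dobzinski and Paes Leme~\cite{DL14} proposed the \emph{Liquid Welfare} $\sum_i\min\{v_i(S_i),B_i\}$ in its place, where bidder $i$ has valuation $v_i$ and budget $B_i$ and receives the bundle $S_i$. Azar, Feldman, Gravin and Roytman~\cite{AFGR15} asked whether simple auctions remain efficient under this objective. They defined the \emph{Liquid Price of Anarchy} (LPoA) as the ratio between the optimal Liquid Welfare and the expected Liquid Welfare of the worst equilibrium.

For indivisible items their answer was negative. Take $n$ bidders with budget $1$ and $n$ items. One item is a prize that everyone values at $n^4$, and everyone values each other item at $1$. It is an equilibrium for all bidders to commit their whole budgets to the prize, which goes to one of them at random. The Liquid Welfare is $1$, while the optimum is $n$. Azar et al.\ obtained a constant LPoA by assuming that valuations are additive and that every item splits into $\Omega(n)$ shares. Other work avoids the example in other ways. One can apply the budget cap only after averaging over outcomes, so that a small chance at the prize counts as a satisfied bidder. One can restrict attention to pure equilibria with deterministic outcomes, which need not exist. One can also assume a large market, or a seller who knows the prior. None of these approaches settles the original question:
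\emph{is there an auction with item bids and no prior that has a constant Liquid Price of Anarchy for indivisible items?}

\subsection*{Our Contributions}

We answer this question positively, for all subadditive valuations. In the \emph{two-room auction}, a random half of the bidders is admitted and is split at random between two rooms. Both rooms bid on all items. Within a room the bidders act one at a time. Each sees the standing bids of her room and may raise any of them, by at least doubling it. At the end, an item goes to the \emph{first} bidder who beat the \emph{final} standing bid of the other room.

\vspace{0.1in}
\noindent\textbf{Main theorem:} For indivisible items and subadditive bidders with private budgets, the two-room auction has a constant LPoA with respect to mixed and Bayesian Nash equilibria.

\vspace{0.1in}
\noindent To our knowledge, no auction with item bids was known to have a constant LPoA for indivisible items, even for additive bidders. Our auction gives bidders feedback before they commit their money. Our second result shows that one cannot get the same guarantee by running a better sealed-bid auction on each item.

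\vspace{0.1in}
\noindent\textbf{Theorem:} Every anonymous simultaneous item auction in which bidders must be able to cover their bids has LPoA at least $n/5$, even for additive bidders.

\vspace{0.1in}
\noindent We add a few comments on the scope of these results.
\begin{enumerate}
\setlength{\itemsep}{1pt}
\item We first analyze the auction in which every bid is paid, a format that is standard for budgeted bidders~\cite{LR96}. The LPoA remains constant if only winning bids are paid and losing bids are refunded (Section~\ref{sec:extensions}). Payments never exceed budgets in either version.
\item Our constants are large: $10^4$ for the first version and $1.4\cdot10^6$ for the second. We have not optimized them. As in~\cite{AFGR15}, bids are discrete so that equilibria exist. This adds an error that vanishes with the bidding unit.
\item The guarantee concerns equilibria. The auction is not truthful, and we make no claim about the cost of computing an equilibrium.
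\end{enumerate}

\subsection*{Our Techniques}

The usual Price of Anarchy argument lets each bidder deviate toward her optimal bundle. With budgets this can fail, because a bidder who holds a tiny chance of an enormous gain will give it up for nothing of ordinary value. A useful deviation has to leave that chance intact. So the bidder needs spare money, and the deviation must not provoke a response that destroys her chance.

Open bidding with doubling provides the money. The bids on an item form a geometric sequence, so losing bids cannot absorb much more than the top bid. In the example above, once one bidder in a room has bid her budget on the prize, the others keep theirs.

Open bidding alone, however, invites retaliation. Suppose that there is one room and the highest bid wins. Let each of the first $n-1$ bidders have budget $1$ and value $1$ for an item of her own. Let the last bidder have budget $3$ and value $3$ for every item. She can afford to double all the bids of any one rival. It is therefore an equilibrium for nobody else to bid, and the LPoA is again $\Omega(n)$. The second room removes such threats. Whether a bid wins depends only on earlier bids and on the other room, and neither can react to it.

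The cost of this rule is that the top bid no longer wins. A bidder may now spend her budget on items that have most likely been taken already, and such bids cannot be charged to the winning bids. The analysis handles this in two steps.
\begin{enumerate}
\setlength{\itemsep}{1pt}
\item We define a random price vector $p$ by running the equilibrium in four rooms and taking the \emph{second} highest final bid on each item. Its expected total is $O(\LW)$. Yet every bidder can win, up to a constant factor in value, whatever she could win by bidding against $p$.
\item We let a bidder keep her bids that are low relative to $p$, withdraw the high ones, and use the freed money on a new bid. If the withdrawn items are not worth much more than her budget, the new bid aims at her optimal bundle. Otherwise some affordable bid wins a very valuable bundle with constant probability, and she aims at that bundle. In both cases she gains, unless she already contributes enough Liquid Welfare or spends a lot on low bids.
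\end{enumerate}

Several ingredients come from earlier work. Bidding an independent sample of the prices is due to Feldman, Fu, Gravin and Lucier~\cite{FFGL13}. Deviating toward a bundle other than the optimal one, to rule out rare large gains, follows the boosting deviation of~\cite{AFGR15}, which relied on shares. Selling to the first bidder who beats the maximum of another run is the rule of the prophet inequalities in~\cite{RWW20,CC23}. There the other run is drawn from the prior, whereas here the bidders generate it themselves. Random groups that set each other's prices go back to~\cite{GHW01}, and geometric price increases appear in~\cite{BGN03,KV12}.

\subsection*{Related Work}

The Price of Anarchy of simultaneous item auctions without budgets was studied in~\cite{CKS08,FFGL13,ST13}, among many others. Sequential formats can be far less efficient, because later play reacts to a deviation~\cite{PST12,FLS13}.

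For budgeted bidders, Syrgkanis and Tardos~\cite{ST13} compare the uncapped welfare at equilibrium with the optimal Liquid Welfare. Caragiannis and Voudouris~\cite{CV14} and, recently, Kroll, Sch\"afer and Tsikiridis~\cite{KST26} use the ex-ante measure $\sum_i\min\{\E[v_i(S_i)],B_i\}$. Both quantities are at least the ex-post measure $\sum_i\E[\min\{v_i(S_i),B_i\}]$ used in~\cite{AFGR15} and here, and both rate the equilibrium of the prize example as optimal. For pure equilibria with deterministic outcomes, the LPoA of simultaneous item auctions is $2$~\cite{AFGR15,V20}.

The ex-post measure has also been studied for truthful mechanisms. Without a prior, Fotakis, Lotidis and Podimata~\cite{FLP19} obtain an $O(\log m)$-approximation for fractionally-subadditive bidders and $m$ items, and outline an improvement to $O(\sqrt{\log m})$. They do so by adapting demand-query mechanisms for social welfare, for which the ratio has since been improved to $O(\log\log m)$~\cite{RS26}. Constant ratios are known in large or competitive markets~\cite{LX17,FLP19}. They are also known when the seller has the prior, using item prices for fractionally-subadditive bidders~\cite{FLP19} and dynamic prices on bundles for subadditive bidders~\cite{KR26}.

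\section{Model and Preliminaries}
\label{sec:model}

A set $M$ of $m$ indivisible items is offered to $n$ bidders. The \emph{type} of bidder $i$ consists of a valuation $v_i:2^M\to\mathbb R_{\ge0}$ and a finite budget $B_i\ge0$. Valuations are normalized, monotone and \emph{subadditive}: $v_i(\emptyset)=0$ and $v_i(S)\le v_i(S\cup T)\le v_i(S)+v_i(T)$. A bidder's utility is her value minus her payment, and she cannot pay more than her budget. Types are private and are drawn independently from distributions with finite support. The seller does not know these distributions.

For a valuation $v$ and a cap $A\ge 0$ we write $v^A(S)=\min\{v(S),A\}$, which is again normalized, monotone and subadditive. For a vector $g\in\mathbb R^M$ and $D\subseteq M$, we write $g(D)=\sum_{j\in D}g_j$, and $g|_D$ for the vector that agrees with $g$ on $D$ and is zero elsewhere. The coordinatewise maximum of two vectors is $g\vee g'$.

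\paragraph{The two-room auction:}
Fix a bidding unit $\delta>0$. The \emph{levels} are $\Lambda=\{\delta,2\delta,4\delta,\dots\}$, and $\Lambda_0=\Lambda\cup\{0\}$.
\begin{enumerate}
\setlength{\itemsep}{1pt}
\item Independently, each bidder is sent to room $1$ with probability $1/4$, is sent to room $2$ with probability $1/4$, and is otherwise not admitted. Each room keeps a \emph{standing bid} for every item, initially $0$.
\item The admitted bidders are called in the order of their indices. A bidder is shown the vector $h$ of standing bids of her room and nothing else. In particular, she is not told which room she is in. She submits $b\in\Lambda_0^M$, where for each $j$ either $b_j=0$ or $b_j>h_j$, and pays $b(M)$. The standing bids of her room become $h\vee b$.
\item A bid on item $j$ \emph{beats} the other room if it is positive and exceeds the final standing bid on $j$ in that room, with ties resolved in favor of room $1$. Item $j$ goes to the first bidder whose bid on $j$ beats the other room.
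\end{enumerate}
If an item receives any bid, then exactly one room contains a bid that beats the other, so the allocation is well defined. A \emph{strategy} maps a bidder's type and the vector $h$ to a distribution over legal bids $b$ with $b(M)\le B_i$.

\begin{defn}[Bayesian Nash Equilibrium]
A strategy profile is a Bayesian Nash equilibrium if no type of any bidder can increase her expected utility by changing her strategy.
\end{defn}

The game is finite, so an equilibrium exists. Mixed Nash equilibria are the special case of deterministic types. We do not require subgame perfection or any other refinement.

\begin{defn}[Liquid Welfare and Liquid Price of Anarchy]
The Liquid Welfare of a strategy profile is $\LW=\E\big[\sum_i v_i^{B_i}(S_i)\big]$, where $S_i$ is the bundle won by bidder $i$. The optimal Liquid Welfare is $\opt=\E\big[\max\sum_i v_i^{B_i}(O_i)\big]$, where the maximum is over disjoint bundles $O_1,\dots,O_n$ and is taken after the types are drawn. The LPoA is the supremum of $\opt/\LW$ over all equilibria.
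\end{defn}

\section{Main Result (The Two-Room Auction)}
\label{sec:main}

\begin{thm}\label{thm:main}
For subadditive bidders with budgets, every Bayesian Nash equilibrium of the two-room auction satisfies
\[
\opt\le 9672\cdot\LW+780\,m\delta .
\]
In particular, the LPoA is at most $10^4$ whenever $\delta\le 10^{-5}\,\opt/m$.
\end{thm}

Fix an equilibrium for the rest of the section. We begin with the auction as one bidder sees it. Condition on bidder $i$ being admitted. Her \emph{environment} consists of her room, the standing bids $h$ that she is shown, and the final standing bids of the other room. For any $g\in\Lambda_0^M$, let
\[
\Win_i(g)=\{j : \text{a bid of $g_j$ from her room beats the other room, and a bid of $h_j$ does not}\}.
\]
This is a random set determined by the environment. Expectations involving $\Win_i$ are always conditional on the admission of $i$.

\begin{observation}\label{obs:env}
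The distribution of the environment of bidder $i$ depends neither on her type nor on her strategy. If she submits $b$, she wins exactly $\Win_i(b)$. Moreover,
\[
\Win_i(g\vee g')=\Win_i(g)\cup\Win_i(g')\qquad\text{and}\qquad \Win_i(g|_D)=\Win_i(g)\cap D .
\]
\end{observation}

Indeed, $h$ is determined by earlier bidders, the other room never sees her bid, and types are independent. The remaining statements follow from the allocation rule. Note that an entry $g_j\le h_j$ never contributes to $\Win_i(g)$. When we say that a bidder \emph{bids $g$}, we mean that she submits $g$ with such entries replaced by zero. This is legal, wins $\Win_i(g)$, and costs at most $g(M)$.

\begin{claim}\label{cl:overbid}
The expected sum of the winning bids is at most $\LW$.
\end{claim}
\begin{proof}
Suppose that a bidder of type $(v,B)$ submits $b$ with positive probability, and that $b(D)>v(D)$ for some $D\subseteq M$. She could submit $b|_{M\setminus D}$ instead. This saves $b(D)$ and changes her bundle from $S$ to $S\setminus D$. By subadditivity she loses at most $v(D)$ in value, so she gains, which is a contradiction. Hence $b(S)\le v(S)$ for the bundle $S$ that she wins. Also $b(S)\le B$, so $b(S)\le v^B(S)$. Summing over bidders gives the claim.
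\end{proof}

Next we define prices. Consider the experiment in which every bidder is sent to one of \emph{four} rooms uniformly at random, and the equilibrium strategies are played in all four. Let $H^x$ be the vector of final standing bids in room $x$. Rooms $1$ and $2$ reproduce the real auction. Since strategies cannot depend on the name of the room, the four rooms are exchangeable. Let $\mu_j$ be the second largest of $H^1_j,\dots,H^4_j$, counted with multiplicity. The \emph{reference price} of item $j$ is the lowest level above $\mu_j$:
\[
p^*_j=\max\{2\mu_j,\delta\}.
\]

\begin{claim}\label{cl:cheap}
For each $j$ and $\lambda\in\Lambda$, we have $\Pr[\mu_j\ge\lambda]\le 6\Pr[\text{$j$ is won by a bid of at least $\lambda$}]$. Consequently, $\E[p^*(M)]\le 12\,\LW+m\delta$.
\end{claim}
\begin{proof}
If $\mu_j\ge\lambda$, then for one of the six pairs of rooms both final bids on $j$ are at least $\lambda$. Every pair has the same distribution as rooms $1$ and $2$. If $H^1_j$ and $H^2_j$ are both at least $\lambda$, then so is the winning bid, because it beats one of them. This proves the first statement. It follows that $\E[\mu_j]$ is at most six times the expected winning bid on $j$. Now use $p^*_j\le2\mu_j+\delta$ and Claim~\ref{cl:overbid}.
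\end{proof}

The reference prices are therefore low in total. The next definition expresses that they are still high enough to win with.

\begin{defn}[Accessible Prices]
Let $a\ge2$. A random vector $p\in\Lambda^M$ with finite support is \emph{$a$-accessible} if for every bidder $i$, every fixed $g\in\Lambda_0^M$ and every normalized, monotone and subadditive $f$,
\[
\E\big[f(\{j: g_j\ge p_j\})\big]\le a\cdot\E\big[f(\Win_i(g))\big].
\]
\end{defn}

\begin{claim}\label{cl:access}
The vector $p^*$ is $6$-accessible.
\end{claim}
\begin{proof}
Fix $i$, $g$ and $f$. Run rooms $1$ and $2$ without bidder $i$. Let $G^1,G^2$ be their final standing bids, and let $h^1,h^2$ be their standing bids at the moment when $i$ would be called. If $i$ were sent to room $x\in\{1,2\}$, her environment would be $(x,h^x,G^{3-x})$. Let $W^x$ be the set $\Win_i(g)$ in that environment. Then $\E[f(\Win_i(g))]=\frac12\E[f(W^1)+f(W^2)]$.

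Consider an item $j$ with $g_j>\max\{G^1_j,G^2_j\}$. A bid of $g_j$ beats the other room from either side. If $G^2_j\le G^1_j$, then $h^2_j\le G^1_j$ does not beat room $1$, so $j\in W^2$. Otherwise $h^1_j<G^2_j$ does not beat room $2$, so $j\in W^1$. By subadditivity,
\begin{equation}\label{eq:pair}
\E\big[f(\{j:g_j>\max\{G^1_j,G^2_j\}\})\big]\le 2\,\E\big[f(\Win_i(g))\big].
\end{equation}

Now take the four-room experiment and condition on the room of bidder $i$. The final bids of any two of the other three rooms are distributed as $(G^1,G^2)$. If $g_j\ge p^*_j$, then $g_j>\mu_j$, so $g_j$ exceeds the final bids of at least three rooms. At least two of these rooms do not contain $i$. Thus $\{j:g_j\ge p^*_j\}$ is covered by three sets, one for each pair of rooms not containing $i$, and each is distributed as the set on the left of~\eqref{eq:pair}. The claim follows from subadditivity.
\end{proof}

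We now turn to the deviations. Let $p$ be any $a$-accessible vector, drawn independently of the auction. Fix a bidder $i$ and a type $(v,B)$ with $B>0$, and condition on this type and on her admission. We drop the index $i$. Let $b$ be her equilibrium bid and $S=\Win(b)$ her bundle. Her contribution to the Liquid Welfare and her spending on \emph{low} bids are
\[
\ell=\E[v^B(S)]\qquad\text{and}\qquad\sigma=\E\Big[\sum_j b_j\one[b_j\le p_j]\Big].
\]
Let $\mathcal B=\{c\in\Lambda_0^M:c(M)\le B\}$ be the finite set of affordable vectors. For $c\in\mathcal B$, the items with \emph{high} bids are
\[
X(c,p)=\{j:c_j\ge 2p_j\}.
\]
Since levels double, $j\notin X(c,p)$ if and only if $c_j\le p_j$. Define
\[
W^*=\max\Big\{w\ge 0:\ \Pr_p\big[v(X(c,p))\ge w\big]\ge\tfrac12\ \text{ for some }c\in\mathcal B\Big\},
\qquad W=\max\{W^*,\,2aB\}.
\]
The maximum is attained because $v$ takes finitely many values. For the same reason,
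\begin{equation}\label{eq:median}
\Pr_p\big[v(X(c,p))\le W\big]\ge\tfrac12\qquad\text{for every }c\in\mathcal B .
\end{equation}
The quantity $W$ plays two roles. It bounds what the bidder can lose by withdrawing high bids. When it is large, it is also a value that she can win with constant probability.

\begin{lem}[Exchange deviation]\label{lem:exchange}
Let $g\in\Lambda_0^M$ be a random vector, independent of the auction, that always satisfies $g(M)\le B/2$. Then for every $A>0$,
\[
\E\big[v^A(\Win(g))\big]\le\frac{A+W}{B}\,\ell+\frac{4A}{B}\,\sigma+\E[g(M)] .
\]
\end{lem}
\begin{proof}
For $c\in\mathcal B$ let $\sigma(c)=\E_p[c(M\setminus X(c,p))]$, so that $\sigma=\E[\sigma(b)]$. Conditioning on the event in~\eqref{eq:median} at most doubles this expectation. Hence some outcome of $p$ in that event yields a set $D(c)=X(c,p)$ with
\[
v(D(c))\le W\qquad\text{and}\qquad c(M\setminus D(c))\le2\sigma(c).
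\]
Fix such a set for each $c$. Let $\mathcal G$ be the event that $b(M\setminus D(b))\le B/2$. By Markov's inequality, $\mathcal G$ fails with probability at most $4\sigma/B$.

The bidder deviates as follows. She draws her equilibrium bid $b$ and, independently, the vector $g$. If $\mathcal G$ fails, she submits $b$. If $\mathcal G$ holds, she bids
\[
b'=b|_{M\setminus D(b)}\vee g .
\]
This is affordable, and it raises her payment by at most $g(M)$. By Observation~\ref{obs:env}, it wins $S'=(S\setminus D(b))\cup\Win(g)$. We claim that
\begin{equation}\label{eq:gain}
v(S')-v(S)\ \ge\ v^A(\Win(g))-\frac{A+W}{B}\,v^B(S).
\end{equation}
If $v(S)\le B$, this follows from $v(S')\ge v(\Win(g))$, $v(S)=v^B(S)$ and $W\ge B$. If $v(S)>B$, the right side is at most $A-(A+W)=-W$. By subadditivity, the left side is at least $-v(D(b))\ge-W$. This proves~\eqref{eq:gain}.

The deviation is not profitable, so $\E[\one_{\mathcal G}\cdot(v(S')-v(S)-g(M))]\le0$. Together with~\eqref{eq:gain}, this gives
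\[
\E\big[\one_{\mathcal G}\cdot v^A(\Win(g))\big]\le\frac{A+W}{B}\,\ell+\E[g(M)].
\]
The outcomes in which $\mathcal G$ fails contribute at most $A\cdot4\sigma/B$ to $\E[v^A(\Win(g))]$.
\end{proof}

\begin{lem}[One bidder]\label{lem:bidder}
For every set $O\subseteq M$,
\[
v^B(O)\le 2a(2a+1)\,\ell+16a\,\sigma+2a\,\E[p(O)] .
\]
\end{lem}
\begin{proof}
We apply Lemma~\ref{lem:exchange} with a choice of $g$ that depends on the size of $W^*$.

\emph{Case 1: $W^*\ge2aB$, so that $W=W^*$.} Let $c\in\mathcal B$ attain $W^*$. Put $g_j=c_j/2$ if $c_j\ge2\delta$, and $g_j=0$ otherwise. Then $g(M)\le B/2$ and $\{j:g_j\ge p_j\}=X(c,p)$. This set has value at least $W$ with probability at least $1/2$. Accessibility with $f=v^W$ gives $\E[v^W(\Win(g))]\ge W/(2a)$. Lemma~\ref{lem:exchange} with $A=W$ now yields
\[
\frac{W}{2a}\le\frac WB\,(2\ell+4\sigma)+\frac B2\le\frac WB\,(2\ell+4\sigma)+\frac{W}{4a}.
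\]
Hence $v^B(O)\le B\le8a\,\ell+16a\,\sigma$. This suffices, since $8a\le2a(2a+1)$ for $a\ge2$.

\emph{Case 2: $W^*<2aB$, so that $W=2aB$.} Let $p'$ be an independent copy of $p$. Put $g=p'|_O$ if $p'(O)\le B/2$, and $g=0$ otherwise. The sets $\{j\in O:p'_j\ge p_j\}$ and $\{j\in O:p_j\ge p'_j\}$ have the same distribution and together cover $O$. So the first has expected $v^B$-value at least $v^B(O)/2$. It equals $\{j:g_j\ge p_j\}$ unless $p'(O)>B/2$. Applying accessibility with $f=v^B$ to each realization of $g$, we get
\begin{align*}
\E\big[v^B(\Win(g))\big]
&\ge\frac1a\Big(\frac{v^B(O)}2-B\cdot\Pr[p'(O)>B/2]\Big)\\
&\ge\frac{v^B(O)}{2a}-\E\big[p'(O)\one[p'(O)>B/2]\big],
\end{align*}
where the second line uses $a\ge2$. Lemma~\ref{lem:exchange} with $A=B$ bounds the left side by
\[
(2a+1)\,\ell+4\sigma+\E\big[p'(O)\one[p'(O)\le B/2]\big].
\]
Therefore $v^B(O)/(2a)\le(2a+1)\ell+4\sigma+\E[p(O)]$, which implies the lemma.
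\end{proof}

It remains to sum over the bidders. Here we use the fact that bids on an item must keep doubling.

\begin{lem}[All bidders]\label{lem:sum}
If $p$ is $a$-accessible, then $\opt\le4a(2a+1)\,\LW+130a\,\E[p(M)]$.
\end{lem}
\begin{proof}
Write $\ell_i$ and $\sigma_i$ for the quantities above, viewed as functions of the type of bidder $i$. Types with budget zero satisfy Lemma~\ref{lem:bidder} trivially. For each type profile, apply that lemma to every bidder $i$ and her bundle $O_i$ in an optimal allocation. These bundles are disjoint, so summing and averaging over the profile gives
\[
\opt\le2a(2a+1)\sum_i\E[\ell_i]+16a\sum_i\E[\sigma_i]+2a\,\E[p(M)] .
\]
Each bidder is admitted with probability $1/2$, independently of her type. Hence $\sum_i\E[\ell_i]=2\,\LW$.

Within one room, the positive bids on item $j$ are distinct levels. Those that are at most $p_j$ sum to less than $2p_j$. Over both rooms and all items, the low bids thus total at most $4p(M)$. Accounting again for admission, $\sum_i\E[\sigma_i]\le8\,\E[p(M)]$. Substituting both bounds proves the lemma.
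\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Claim~\ref{cl:access}, we may apply Lemma~\ref{lem:sum} with $a=6$ and $p$ distributed as $p^*$. Claim~\ref{cl:cheap} then gives
\[
\opt\le312\,\LW+780\,(12\,\LW+m\delta)=9672\,\LW+780\,m\delta.\qedhere
\]
\end{proof}

\section{Simultaneous Item Auctions}
\label{sec:lower}

The linear lower bounds of~\cite{AFGR15} concern the first and second price rules. One might hope that another rule for selling each item does better. We show that it does not.

\begin{defn}[Simultaneous Item Auction]
A simultaneous item auction specifies, for each item $j$, a set of messages, a \emph{liability} $d_j(z)\ge0$ for each message $z$, and a possibly randomized rule. The rule maps the $n$ messages sent for item $j$ to at most one winner and to payments. A bidder who sends $z$ pays between $0$ and $d_j(z)$ for this item. Each bidder sends one message per item, with total liability at most her budget. For each item, some message has liability zero, and finitely many messages have liability below any given bound. The auction is \emph{anonymous} if every rule is invariant under permutations of the bidders.
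\end{defn}

The definition covers first price, second price, all-pay and proportional lottery rules, with discrete bids, random tie-breaking and arbitrary reserve prices. The bound on total liability is the no over-budgeting condition of~\cite{AFGR15}, and bids in the two-room auction obey it as well.

\begin{thm}\label{thm:lower}
Consider any anonymous simultaneous item auction with $n\ge2$ bidders and $n+1$ items. For every $\beta>0$ there are additive bidders with independent types such that $\opt\ge\beta/2$ and some Bayesian Nash equilibrium has $\LW\le5\,\opt/n$.
\end{thm}

Since $\beta$ is arbitrary, the loss cannot be absorbed by an additive term like the one in Theorem~\ref{thm:main}. The idea of the proof is to let the bidders compete for a prize, and then give each of them exactly the budget that her message ties up. We use Nash's theorem that a finite symmetric game has a symmetric mixed equilibrium~\cite{N51}.

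\begin{proof}
Name the items $0,1,\dots,n$. For $j\ge1$, consider the game in which every bidder sends a message of liability zero for item $j$ and maximizes her probability of winning it. Let $\zeta_j$ be a symmetric equilibrium strategy. When everyone uses $\zeta_j$, each bidder wins $j$ with probability at most $1/n$.

Item $0$ is the prize. Let $Z$ be the set of its messages with liability at most $\beta$. Choose $K\ge0$ such that $K\,|d_0(z)-d_0(z')|\ge\beta$ whenever $z,z'\in Z$ have different liabilities, and put $V=n(1+K)\beta$. Consider an auxiliary game on item $0$ with actions $Z$. Independently, each bidder is \emph{rich} with probability $1/n$ and \emph{poor} otherwise. A rich bidder's payoff is $V\cdot\one[\text{she wins}]$ minus her payment. A poor bidder who sends $z$ has the same payoff, less a penalty of $Kd_0(z)$. Fix a symmetric equilibrium of this game.

Let $x(z)$ be the probability that message $z$ wins against the equilibrium play of the others, and let $x^*=\max_{z\in Z}x(z)$. Payment and penalty together lie between $0$ and $(1+K)\beta=V/n$. So every message $z$ that is used in equilibrium has $x(z)\ge x^*-1/n$. By symmetry, each bidder wins with probability at most $1/n$. Hence $x^*\le2/n$.

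We now define the instance. Independently for each bidder $i$, draw a role (rich or poor) and a message $z$ from the auxiliary equilibrium.
\begin{itemize}
\setlength{\itemsep}{1pt}
\item If she is rich, her budget is $\beta$, and she values item $0$ at $V$.
\item If she is poor, her budget is $d_0(z)$, and she values item $0$ at $V$ and item $i$ at $\beta$.
\end{itemize}
All other values are zero. She sends $z$ for item $0$ (that is, she draws $z$ from its conditional distribution given her type). For each $j\ge1$ she sends an independent draw from $\zeta_j$.

This is an equilibrium. A rich bidder best responds on item $0$, and she neither values nor pays for any other item. Suppose that a poor bidder replaces $z$ by an affordable $z'$. If $d_0(z')=d_0(z)$, the penalties are equal, so $z'$ is no better on item $0$. She is also confined to messages of liability zero elsewhere, and among these the $\zeta_j$ are optimal. If $d_0(z')<d_0(z)$, then optimality of $z$ in the auxiliary game shows that her expected utility from item $0$ falls by at least $K(d_0(z)-d_0(z'))\ge\beta$. The other items are worth only $\beta$ to her in total.

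Let $Y=\sum_i\E[B_i]$. Whatever her type, bidder $i$ wins item $0$ or item $i$ with probability at most $3/n$. Thus $\LW\le3Y/n$. On the other hand, we can give each poor bidder $i$ item $i$, and give item $0$ to a rich bidder if there is one. The poor bidders contribute their full budgets, whose expected sum is $Y-\beta$. A rich bidder exists with probability at least $1-1/e>3/5$, and she contributes $\beta$. Hence $\opt\ge\frac35Y\ge\frac35\beta$, and $\LW\le5\,\opt/n$.
\end{proof}

\section{Extensions}
\label{sec:extensions}

In the \emph{first price} version of the two-room auction, a bidder deposits $b(M)\le B_i$ when she bids, and her losing bids are refunded at the end. She therefore pays only for the items that she wins. The next theorem is proved in Appendix~\ref{sec:firstprice}.

\begin{thm}\label{thm:first}
For subadditive bidders with budgets, every Bayesian Nash equilibrium of the first price two-room auction satisfies $\opt\le1.4\cdot10^6\cdot\LW+1560\,m\delta$.
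\end{thm}

\begin{rem}[Correlated equilibria]
Theorem~\ref{thm:main} also holds when the strategy profile is drawn by a correlation device that is independent of the types and of the room assignment. We only need that no bidder gains by changing her prescribed bid as a function of her type, $h$ and that bid. All our deviations have this form. The rooms remain exchangeable, and Claim~\ref{cl:access} holds for each realized profile and hence on average.
\end{rem}

\begin{rem}[Fewer rounds]
Suppose that the bidders are called in $R$ rounds, each with at most $k=\lceil n/R\rceil$ consecutive indices. A bidder sees, and must exceed, the standing bids of her room at the start of her round. For the allocation, bids are still ordered by index. In the definition of $\Win_i$ and in Claim~\ref{cl:access}, replace $h_j$ by the highest bid on $j$ of a lower-indexed bidder in the same room. The only other change is in Lemma~\ref{lem:sum}, where a level can now be used $k$ times per item and room. This gives $\opt=O(\lceil n/R\rceil)\cdot(\LW+m\delta)$. Rounds thus play the role that shares play in~\cite{AFGR15}, where $s$ shares per item give an LPoA of $O(1+n/s)$.
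\end{rem}

Theorem~\ref{thm:lower} does not cover sealed-bid mechanisms whose rules link different items. We leave open whether such a mechanism, with messages of polynomial length, can have a constant LPoA for subadditive bidders.

\begin{thebibliography}{99}
\small
\setlength{\itemsep}{0pt}

\bibitem{AFGR15} Y.~Azar, M.~Feldman, N.~Gravin, and A.~Roytman. Liquid price of anarchy. arXiv:1511.01132, 2015.

\bibitem{BGN03} Y.~Bartal, R.~Gonen, and N.~Nisan. Incentive compatible multi unit combinatorial auctions. In \emph{TARK}, 2003.

\bibitem{CV14} I.~Caragiannis and A.~A. Voudouris. Welfare guarantees for proportional allocations. In \emph{SAGT}, 2014.

\bibitem{CKS08} G.~Christodoulou, A.~Kov\'acs, and M.~Schapira. Bayesian combinatorial auctions. In \emph{ICALP}, 2008.

\bibitem{CC23} J.~Correa and A.~Cristi. A constant factor prophet inequality for online combinatorial auctions. In \emph{STOC}, 2023.

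\bibitem{DL14} S.~Dobzinski and R.~Paes Leme. Efficiency guarantees in auctions with budgets. In \emph{ICALP}, 2014.

\bibitem{FFGL13} M.~Feldman, H.~Fu, N.~Gravin, and B.~Lucier. Simultaneous auctions are (almost) efficient. In \emph{STOC}, 2013.

\bibitem{FLS13} M.~Feldman, B.~Lucier, and V.~Syrgkanis. Limits of efficiency in sequential auctions. In \emph{WINE}, 2013.

\bibitem{FLP19} D.~Fotakis, K.~Lotidis, and C.~Podimata. A bridge between liquid and social welfare in combinatorial auctions with submodular bidders. In \emph{AAAI}, 2019.

\bibitem{GHW01} A.~V. Goldberg, J.~D. Hartline, and A.~Wright. Competitive auctions and digital goods. In \emph{SODA}, 2001.

\bibitem{KR26} T.~Kroll and R.~Reiffenh\"auser. Generalized prophet inequalities for online auctions. arXiv:2609.39887, 2026.

\bibitem{KST26} T.~Kroll, G.~Sch\"afer, and A.~Tsikiridis. Tight liquid welfare guarantees for auctions with budgets. arXiv:2609.39532, 2026.

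\bibitem{KV12} P.~Krysta and B.~V\"ocking. Online mechanism design (randomized rounding on the fly). In \emph{ICALP}, 2012.

\bibitem{LR96} J.-J. Laffont and J.~Robert. Optimal auction with financially constrained buyers. \emph{Economics Letters}, 52(2), 1996.

\bibitem{LX17} P.~Lu and T.~Xiao. Liquid welfare maximization in auctions with multiple items. In \emph{SAGT}, 2017.

\bibitem{N51} J.~Nash. Non-cooperative games. \emph{Annals of Mathematics}, 54(2), 1951.

\bibitem{PST12} R.~Paes Leme, V.~Syrgkanis, and \'E.~Tardos. Sequential auctions and externalities. In \emph{SODA}, 2012.

\bibitem{RS26} A.~Rubinstein and S.~Singla. Improved combinatorial auctions with and without samples. arXiv:2610.17517, 2026.

\bibitem{RWW20} A.~Rubinstein, J.~Z. Wang, and S.~M. Weinberg. Optimal single-choice prophet inequalities from samples. In \emph{ITCS}, 2020.

\bibitem{ST13} V.~Syrgkanis and \'E.~Tardos. Composable and efficient mechanisms. In \emph{STOC}, 2013.

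\bibitem{V20} A.~A. Voudouris. Simple combinatorial auctions with budget constraints. arXiv:2007.14274, 2020.

\end{thebibliography}

\appendix

\section{The First Price Version}
\label{sec:firstprice}

Fix an equilibrium of the first price two-room auction. Observation~\ref{obs:env}, Claim~\ref{cl:access} and the first statement of Claim~\ref{cl:cheap} do not involve payments, so they remain true.

Lemma~\ref{lem:exchange} uses the payment rule only to say that the deviation raises the payment by at most $g(M)$. This still holds: on each item $j$ that the deviation wins, either the bid is $g_j$, or it is $b_j$ and $j\in S$. Hence Lemmas~\ref{lem:exchange}, \ref{lem:bidder} and~\ref{lem:sum} remain true as well.

The proof of Claim~\ref{cl:overbid} does not carry over, because withdrawing a bid now saves money only when that bid would have won. We replace it by a weaker bound. Let $P_{j\lambda}$ be the probability that item $j$ is won by a bid of exactly $\lambda$.

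\begin{claim}\label{cl:square}
$\sum_j\sum_{\lambda\in\Lambda}\lambda P_{j\lambda}^2\le2\,\LW$.
\end{claim}
\begin{proof}
For an admitted bidder $i$, let $w_{ij}$ be the probability that she wins $j$, given her type, the standing bids that she sees, and her bid $b_i$. If she is not admitted, put $b_{ij}=w_{ij}=0$. Withdrawing her bids on a set $D$ saves $\sum_{j\in D}b_{ij}w_{ij}$ in expectation and loses at most $v_i(D)$. So, with probability one, $\sum_{j\in D}b_{ij}w_{ij}\le v_i(D)$ for all $D$. The same sum is at most $B_i$. Taking $D=S_i$ gives
\[
\LW\ge\E\Big[\sum_i\sum_{j\in S_i}b_{ij}w_{ij}\Big]=\E\Big[\sum_{i,j}b_{ij}w_{ij}^2\Big].
\]
At most two bidders, one per room, bid $\lambda$ on item $j$. By the Cauchy--Schwarz inequality,
\[
P_{j\lambda}^2=\Big(\E\Big[\sum_i\one[b_{ij}=\lambda]\,w_{ij}\Big]\Big)^2\le2\,\E\Big[\sum_i\one[b_{ij}=\lambda]\,w_{ij}^2\Big].
\]
Multiply by $\lambda$ and sum over $j$ and $\lambda$.
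\end{proof}

To match the squares in this bound, we lower the reference prices by taking the minimum of two samples.

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Let $p'$ and $p''$ be independent copies of $p^*$, and put $p_j=\min\{p'_j,p''_j\}$. For every $g$, the set $\{j:g_j\ge p_j\}$ is the union of the corresponding sets for $p'$ and $p''$. By Claim~\ref{cl:access} and subadditivity, $p$ is $12$-accessible.

Since levels double, $p^*_j=\delta+\sum_{\lambda\in\Lambda}\lambda\,\one[\mu_j\ge\lambda]$. Independence of the two copies and the first statement of Claim~\ref{cl:cheap} give
\[
\E[p_j]=\delta+\sum_{\lambda\in\Lambda}\lambda\Pr[\mu_j\ge\lambda]^2
\le\delta+36\sum_{\lambda\in\Lambda}\lambda\Big(\sum_{k\ge0}P_{j,2^k\lambda}\Big)^2 .
\]
Let $\gamma=\sum_{k\ge0}2^{-k/2}$, and note that $\gamma^2<12$. By the Cauchy--Schwarz inequality,
\[
\sum_{\lambda\in\Lambda}\lambda\Big(\sum_{k\ge0}P_{j,2^k\lambda}\Big)^2
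\le\gamma\sum_{k\ge0}2^{-k/2}\sum_{\lambda\in\Lambda}(2^k\lambda)\,P_{j,2^k\lambda}^2
\le12\sum_{\lambda\in\Lambda}\lambda P_{j\lambda}^2 .
\]
Summing over items and using Claim~\ref{cl:square}, we obtain $\E[p(M)]\le864\,\LW+m\delta$. Lemma~\ref{lem:sum} with $a=12$ now gives
\[
\opt\le1200\,\LW+1560\,(864\,\LW+m\delta)\le1.4\cdot10^6\cdot\LW+1560\,m\delta.\qedhere
\]
\end{proof}

\end{document}
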